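\documentclass[11pt,a4paper,notitlepage]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Generating minimally transitive groups by counting lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tracey's theorem that a minimally transitive permutation group of degree $n$ can be generated by $\mu(n)+1$ elements, where $\mu(n)$ is the largest exponent in the prime factorisation of $n$.
\end{abstract}

\section{Introduction}
A permutation group is \emph{minimally transitive} if it is transitive and none of its proper subgroups is. We write $d(G)$ for the least size of a generating set of a finite group $G$. For a positive integer $n$, we write $\mu(n)$ for the largest exponent in the prime factorisation of $n$, and $\omega(n)$ for the sum of the exponents.

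For $G$ minimally transitive of degree $n$, Shepperd and Wiegold \cite{SW} showed that $d(G)\le\omega(n)$, and Pyber \cite{Pyber} asked whether $d(G)\le\mu(n)+1$. Lucchini \cite{Luc} proved that any exception satisfies $d(G)\le\log_2(\omega(n)-1)+3$. The question was settled by Tracey \cite{Tracey}, and the purpose of this note is to give a simpler proof of his result.

\begin{Theorem}\label{Min}
If $G$ is a minimally transitive permutation group of degree $n$, then $d(G)\le\mu(n)+1$.
\end{Theorem}

The proof in \cite{Tracey} reduces to a crown-based power by the structure theory of \cite{DVLcrown}. It then applies the theorems of Lucchini and Menegazzo \cite{LMen} and of Detomi and Lucchini \cite{DL} on groups with a unique minimal normal subgroup. Its key lemma finds, for each nonabelian simple group $S$, a small set of primes such that every proper subgroup of $S$ has index divisible by one of them. That lemma is proved case by case, using the tables of \cite{LPS}.

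We need none of these results. The set of \emph{all} prime divisors of $|S|$ turns out to be small enough, which removes the case analysis. The crowns and the theorems of \cite{LMen,DL} are replaced by one count of homomorphisms from a free group to $\Aut(S)$. The proof still depends on the classification of finite simple groups, through the three general facts quoted in Section 2, each of which already underlies the proof in \cite{Tracey}. In Section 3 we show that generators can be lifted through a minimal normal subgroup unless there are many chief factors of the same kind. In Section 4 we show that a minimally transitive group has too few such factors, and Theorem \ref{Min} follows.

\section{Simple groups and chief factors}
We identify a nonabelian finite simple group $S$ with its group of inner automorphisms. Groups act on the left.

\begin{Theorem}[{\bf\cite{MQR}, with \cite{DVLas} and \cite{Gas55}}]\label{Pairs}
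Let $S$ be a nonabelian finite simple group, and let $a,b\in\Aut(S)$. The proportion of pairs in $Sa\times Sb$ which generate a subgroup containing $S$ is at least $53/90$.
\end{Theorem}

To obtain this form from the sources, put $L:=\langle S,a,b\rangle$. Since $L/S$ is $2$-generated, so is the almost simple group $L$, by \cite{DVLas}. The main theorem of \cite{MQR} says that at least $53/90$ of the pairs which generate $L$ modulo $S$ generate $L$. By Gasch\"utz's lemma \cite{Gas55}, this proportion is the same in every pair of cosets generating $L/S$.

\begin{Theorem}[{\bf\cite{AG}, Theorem A}]\label{Cohom}
If $V$ is a faithful irreducible module over $\mathbb{F}_p$ for a finite group $H$, then $|H^1(H,V)|<|V|$. Hence the group $Z^1(H,V)$ of cocycles has order less than $|V|^2$.
\end{Theorem}

\begin{Lemma}[{\bf\cite{Faw}, Lemma 4.8}]\label{OutS}
If $S$ is a nonabelian finite simple group, then $|\Out(S)|\le|S|^{1/3}$.
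\end{Lemma}

A chief factor $U/V$ of a finite group $G$ is \emph{non-Frattini} if $G=UH$ for some proper subgroup $H$ containing $V$. Complemented chief factors are non-Frattini. So are nonabelian ones, because the Frattini subgroup of $G/V$ is nilpotent.

For a finite simple group $S$, possibly abelian, let $\pi(S)$ be the set of prime divisors of $|S|$. Let $k_S(G)$ be the maximum, over all chief series of $G$, of the number of non-Frattini factors which are direct powers of $S$. A chief series of a quotient $G/M$ extends to one of $G$, so $k_S(G/M)\le k_S(G)$.

\section{Lifting generators through a minimal normal subgroup}
The next lemma is the main step. Its abelian case is the classical count of complements, which goes back to Gasch\"utz \cite{Gas59}. In the nonabelian case, passing to the normaliser of one simple factor is an idea from \cite{AS,GK}, and the two kinds of homomorphism that we count correspond to the complements and the supplements of diagonal type considered in \cite{LMor,DL}. Working in a free group lets us count them without describing any subgroups of $G$.

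\begin{Lemma}\label{Lift}
Let $N\cong S^t$ be a minimal normal subgroup of a finite group $G$, where $S$ is simple. Let $r$ be a positive integer with $d(G/N)\le r+1<d(G)$. Then $k_S(G)>r|\pi(S)|$.
\end{Lemma}

\begin{proof}
Let $F$ be a free group of rank $r+1$, with a fixed basis, and let $\psi\colon F\to G/N$ be an epimorphism, with kernel $R$. A \emph{lift} is a homomorphism $\phi\colon F\to G$ which induces $\psi$. There are $|N|^{r+1}$ lifts, and each satisfies $\phi(R)\le N$ and $\phi(F)N=G$. No lift is surjective, so
\begin{equation}\label{Fail}
\phi(R)\ne N\quad\text{for every lift }\phi.
\end{equation}

Suppose first that $N$ is abelian. Then $\phi(R)$ is normal in $\phi(F)N=G$, so it is trivial. Thus every lift gives a splitting of $G\to Q:=G/N$. Hence $N$ is complemented, and $|Z^1(Q,N)|=|N|^{r+1}$. Put $C:=C_Q(N)$, and let $D$ be the field $\End_Q(N)$. Restriction is a $D$-linear map
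$$Z^1(Q,N)\longrightarrow\Hom_Q(C,N)$$
with kernel $Z^1(Q/C,N)$. By Theorem \ref{Cohom}, its image has order greater than $|N|^{r-1}\ge|D|^{r-1}$. So there are cocycles $\delta_1,\dots,\delta_r$ whose restrictions to $C$ are linearly independent over $D$. The map $\delta:=(\delta_1,\dots,\delta_r)$ sends $C$ onto $N^r$, since any proper submodule of $N^r$ is killed by a nonzero element of $\Hom_Q(N^r,N)=D^r$. Therefore $q\mapsto(\delta(q),qC)$ is an epimorphism from $Q$ to $N^r\rtimes(Q/C)$. The latter group has a chief series with $r$ complemented factors isomorphic to $N$. Counting $N$ itself as well, we get $k_S(G)\ge r+1$, as required.

From now on $N$ is nonabelian, and we take $S$ to be one of its simple direct factors. Put $X:=N_G(S)$, so that $|G:X|=t$, and let $\rho\colon X\to\Aut(S)$ be the conjugation action. The subgroup $E:=\psi^{-1}(X/N)$ has index $t$ in $F$, so by Schreier's formula it is free of rank $tr+1\ge2$. Each lift $\phi$ gives a homomorphism
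$$\theta_\phi:=\rho\circ\phi|_E\colon E\longrightarrow\Aut(S),$$
and the induced map $\tau\colon E\to\Out(S)$ does not depend on $\phi$. Let $\Theta$ be the set of all homomorphisms $E\to\Aut(S)$ which induce $\tau$. Then $|\Theta|=|S|^{tr+1}$.

\medskip\noindent\emph{Step 1. Every member of $\Theta$ has the form $\theta_\phi$.}

The coset graph of $E$ has an edge $(Eu,x)$ from $Eu$ to $Eux$ for each coset $Eu$ and each basis element $x$ of $F$. Fix a spanning tree. For an edge $e=(Eu,x)$ outside the tree, put $b_e:=uxv^{-1}$, where $u$ and $v$ are the words read along the tree from $E$ to the two ends of $e$. The $b_e$ form Schreier's basis of $E$. It suffices to show that, by changing $\phi$, we can multiply one value $\theta_\phi(b_e)$ by any given $s\in S$ without changing the others.

Put $z:=\phi(u)^{-1}s\phi(u)\in N$, and let $\phi'$ be the lift obtained by replacing $\phi(x)$ with $z\phi(x)$. For a word $w$, moving the occurrences of $z$ to the left gives $\phi'(w)=z_1\cdots z_l\,\phi(w)$. Here there is one factor
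$$z_j=\phi(yu^{-1})\,s^{\pm1}\,\phi(yu^{-1})^{-1}$$
for each crossing of an edge $(Ey,x)$ by the path of $w$ from $E$, with $y$ the corresponding prefix of $w$. If this edge is not $e$, then $yu^{-1}\notin E$. So $z_j$ lies in a simple factor of $N$ other than $S$, and $\rho(z_j)=1$. The path of $b_e$ crosses $e$ exactly once, contributing the factor $s$, and the paths of the other basis elements avoid $e$. This proves Step 1.

\medskip
Call $\theta\in\Theta$ \emph{full} if $S\le\theta(E)$. By Theorem \ref{Pairs}, applied to the values on two basis elements of $E$, at least $\frac{53}{90}|\Theta|$ members of $\Theta$ are full. If $\theta$ is full, then $\theta(R)$ is a normal subgroup of $S$, so it is $S$ or $1$. We count the two kinds separately.

\medskip\noindent\emph{Step 2. At most $(t-1)|\Out(S)|\,|S|^{tr/2+1}$ members $\theta$ of $\Theta$ have $\theta(R)=S$.}

Write $\theta=\theta_\phi$ and $K:=R\cap\ker\theta$, so that $R/K\cong S$ and $E\le N_F(K)$. Suppose that $N_F(K)=E$. Then $K$ has $t$ distinct conjugates in $F$. Each is normal in $R$ with quotient isomorphic to the nonabelian simple group $S$, so their intersection has index $|S|^t$ in $R$. Each also contains $\ker\phi$. Hence $\phi(R)=N$, contrary to \eqref{Fail}.

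So $K$ is normalised by $E^*:=\langle E,f\rangle$ for some $f\in F\setminus E$. The conjugation action of $E^*$ on $R/K$, which we identify with $S$ by means of $\theta$, extends $\theta$ to a homomorphism $E^*\to\Aut(S)$. We count such homomorphisms. There are at most $t-1$ choices for $E^*$, since it depends only on $Ef$. The induced map $E^*\to\Out(S)$ extends $\tau$, so it is determined by its value at $f$. Finally, $|F:E^*|\le t/2$, so $E^*$ has rank at most $tr/2+1$, and each map to $\Out(S)$ is induced by at most $|S|^{tr/2+1}$ maps to $\Aut(S)$. This proves Step 2.

\medskip\noindent\emph{Step 3. At most $t\,k_S(G)|\Aut(S)|$ full members $\theta$ of $\Theta$ have $\theta(R)=1$.}

Regard such a $\theta$ as a homomorphism on $X/N\cong E/R$. In a fixed chief series of $X/N$, let $U/V$ be the factor with $\theta(V)=1\ne\theta(U)$. Then $\theta$ maps $U/V$ isomorphically onto a minimal normal subgroup of its image, that is, onto $S$. This isomorphism determines $\theta$, because $\theta(g)$ is the automorphism $\theta(h)\mapsto\theta(ghg^{-1})$ of $S$, where $h\in U$. So it suffices to find a chief series of $X/N$ with at most $t\,k_S(G)$ factors isomorphic to $S$.

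Let $Y$ be the core of $X$ in $G$. Take a chief series of $G$ through $N$ and $Y$, and refine and extend the part between $N$ and $Y$ to a chief series of $X/N$. The order of $X/Y$ divides $t!$, which is not divisible by the $t$-th power of any prime. So fewer than $t$ factors above $Y$ are isomorphic to $S$. Such a factor below $Y$ arises from a chief factor $S^j$ of $G$ with a simple direct factor normalised by $X$. Since $G$ permutes the $j$ direct factors transitively, $j\le|G:X|=t$. At most $k_S(G)-1$ chief factors of $G$ between $N$ and $Y$ are powers of $S$, as $N$ is another. The total is therefore less than $t+t(k_S(G)-1)$, which proves Step 3.

\medskip
Now suppose that $k_S(G)\le r|\pi(S)|$. Add the bounds of Steps 2 and 3, and divide by $|\Theta|$. Since $t-1\le|S|^{t/2-1}$ and $tr\le|S|^{tr-1}$, we obtain
\begin{equation}\label{Final}
\frac{53}{90}\le|\Out(S)|\left(\frac{t-1}{|S|^{tr/2}}+\frac{tr|\pi(S)|}{|S|^{tr}}\right)
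\le\frac{|\Out(S)|\,(1+|\pi(S)|)}{|S|}
\le\frac{1+\log_2|S|}{|S|^{2/3}},
\end{equation}
where the last step uses Lemma \ref{OutS}. The right-hand side of \eqref{Final} is a decreasing function of $|S|\ge60$, and at $60$ it is less than $7/15<53/90$. This contradiction proves the lemma.
\end{proof}

\section{The proof of Theorem \ref{Min}}
Minimal transitivity is used only in the following lemma. It adapts to an arbitrary chief series the comparison of orbit lengths which is made in \cite{Luc,Tracey} inside the socle of a crown-based power.

\begin{Lemma}\label{Few}
If $G$ is minimally transitive of degree $n$, then $k_S(G)\le\mu(n)|\pi(S)|$ for every finite simple group $S$.
\end{Lemma}

\begin{proof}
Let $A$ be a point stabiliser, and let $1=G_0<\dots<G_l=G$ be a chief series. Put
$$n_i:=|AG_i:AG_{i-1}|=|G_i:G_i\cap AG_{i-1}|.$$
Then $n=n_1\cdots n_l$, and $n_i$ divides $|G_i/G_{i-1}|$.

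Suppose that $G_i/G_{i-1}$ is non-Frattini, say $G=G_iH$ with $G_{i-1}\le H<G$. If $n_i=1$, then $AH=AG_{i-1}H=AG_iH=G$, so the proper subgroup $H$ is transitive. Hence $n_i>1$. So for each non-Frattini factor which is a power of $S$, the corresponding $n_i$ is divisible by a prime in $\pi(S)$. But $n$ has at most $\mu(n)|\pi(S)|$ prime factors in $\pi(S)$, counted with multiplicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Min}]
We may assume that $n>1$, so that $r:=\mu(n)\ge1$. Suppose that $d(G)>r+1$, and choose a normal subgroup $M$ maximal subject to $d(G/M)>r+1$. Take a minimal normal subgroup of $G/M$; it is a power of a simple group $S$. By the choice of $M$, Lemma \ref{Lift} applies to $G/M$. Together with Lemma \ref{Few}, it gives
$$r|\pi(S)|<k_S(G/M)\le k_S(G)\le r|\pi(S)|,$$
a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} M. Aschbacher and R. Guralnick, Some applications of the first cohomology group, \emph{J. Algebra} 90 (1984), 446--460.
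\bibitem{AS} M. Aschbacher and L. Scott, Maximal subgroups of finite groups, \emph{J. Algebra} 92 (1985), 44--80.
\bibitem{DVLas} F. Dalla Volta and A. Lucchini, Generation of almost simple groups, \emph{J. Algebra} 178 (1995), 194--223.
\bibitem{DVLcrown} F. Dalla Volta and A. Lucchini, Finite groups that need more generators than any proper quotient, \emph{J. Austral. Math. Soc. Ser. A} 64 (1998), 82--91.
\bibitem{DL} E. Detomi and A. Lucchini, Probabilistic generation of finite groups with a unique minimal normal subgroup, \emph{J. London Math. Soc.} 87 (2013), 689--706.
\bibitem{Faw} J. B. Fawcett, The base size of a primitive diagonal group, \emph{J. Algebra} 375 (2013), 302--321.
\bibitem{Gas55} W. Gasch\"utz, Zu einem von B. H. und H. Neumann gestellten Problem, \emph{Math. Nachr.} 14 (1955), 249--252.
\bibitem{Gas59} W. Gasch\"utz, Die Eulersche Funktion endlicher aufl\"osbarer Gruppen, \emph{Illinois J. Math.} 3 (1959), 469--476.
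\bibitem{GK} F. Gross and L. G. Kov\'acs, On normal subgroups which are direct products, \emph{J. Algebra} 90 (1984), 133--168.
\bibitem{LPS} M. W. Liebeck, C. E. Praeger and J. Saxl, Transitive subgroups of primitive permutation groups, \emph{J. Algebra} 234 (2000), 291--361.
\bibitem{Luc} A. Lucchini, Generating minimally transitive groups, in \emph{Groups and Geometries (Siena, 1996)}, Birkh\"auser, 1998, 149--153.
\bibitem{LMen} A. Lucchini and F. Menegazzo, Generators for finite groups with a unique minimal normal subgroup, \emph{Rend. Sem. Mat. Univ. Padova} 98 (1997), 173--191.
\bibitem{LMor} A. Lucchini and F. Morini, On the probability of generating finite groups with a unique minimal normal subgroup, \emph{Pacific J. Math.} 203 (2002), 429--440.
\bibitem{MQR} N. E. Menezes, M. Quick and C. M. Roney-Dougal, The probability of generating a finite simple group, \emph{Israel J. Math.} 198 (2013), 371--392.
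\bibitem{Pyber} L. Pyber, Asymptotic results for permutation groups, in \emph{Groups and Computation}, DIMACS Ser. 11, Amer. Math. Soc., 1993, 197--219.
\bibitem{SW} J. A. H. Shepperd and J. Wiegold, Transitive permutation groups and groups with finite derived groups, \emph{Math. Z.} 81 (1963), 279--285.
\bibitem{Tracey} G. M. Tracey, Generating minimally transitive permutation groups, \emph{J. Algebra} 460 (2016), 380--386; arXiv:1506.04256.
\end{thebibliography}

\end{document}
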